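\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\perf}{\mathrm{perf}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{rem}{\par\medskip\noindent {\bf Remark.}}{\par\medskip}
\newenvironment{rems}{\par\medskip\noindent {\bf Remarks.}}{\par\medskip}
\begin{document}
\title{Completed monoid algebras and Witt vectors of imperfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}\noindent
Cuntz and Deninger obtained the Witt ring $W(R)$ of a perfect $\F_p$-algebra $R$ as a completion $C(R)$ of the monoid ring $\Z R$. We determine all $\F_p$-algebras for which the natural map $C(R)\to W(R)$ is an isomorphism. Among them is every algebra with surjective Frobenius over an infinite field. We also prove that the map is injective for all fields, regular rings and valuation rings of characteristic $p$, and we construct a normal domain for which $C(R)$ has $p$-torsion.
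\end{abstract}
\maketitle

\section{Introduction}
The Witt ring $W(R)$ of an $\F_p$-algebra $R$ is traditionally defined by means of universal polynomials. In \cite{CD1} Cuntz and Deninger found a way to avoid them when $R$ is perfect. They completed the algebra $\Z R$ of the multiplicative monoid of $R$ along the kernel $I$ of $\Z R\to R$ and proved that the resulting ring $C(R)$ is a strict $p$-ring with residue algebra $R$. Equivalently, the natural map $\alpha:C(R)\to W(R)$ is an isomorphism. Explicit formulas for its truncations were given by Ghassemi-Tabar \cite{G}, and Nikolaus and Yakerson \cite{NY} lifted the theorem to the sphere spectrum, again for perfect $R$.

Earlier work on imperfect rings changes the filtration. In \cite{CD2} the kernels $I_n$ of the maps $\Z R\to W_n(R)$ are computed for reduced $R$, and a result of Zannier is used to show that $W(R)=\varprojlim\Z R/I_n$ if in addition $R$ contains $\overline{\F}_p$. Deninger and Mellit \cite{DM} describe such kernels for more general rings. The $I$-adic completion itself does not seem to have been studied beyond the perfect case, apart from a remark in the introduction of \cite{CD1} that it differs from $W(R)$.

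It turns out that there are many imperfect rings for which the two agree. Theorem \ref{t1} gives the exact range of validity of the isomorphism of Cuntz and Deninger. The map $\alpha$ is surjective if and only if the Frobenius of $R$ is surjective. It is bijective if and only if, moreover, the kernel $N$ of Frobenius satisfies $N=\fm N$ for all maximal ideals $\fm$ with finite residue field. Injectivity of $\alpha$, and with it the absence of $p$-torsion in $C(R)$, persists in a quite different direction: by theorem \ref{t6} it holds for all fields, regular rings and valuation rings. One might expect this for all reduced rings, but proposition \ref{t11} shows that both properties can fail even for a normal domain.

Rings are commutative and unital throughout. An $\F_p$-algebra is called semiperfect if its Frobenius $x\mapsto x^p$ is surjective. For Witt vectors we refer to \cite{S} II \S\,4--\S\,6 and \cite{I} Chapter 0.

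\section{Comparison of $C(R)$ with $W(R)$}
Let $R$ be an $\F_p$-algebra. The ring $\Z R$ has the $\Z$-basis $[r]$, $r\in R$, with $[r][s]=[rs]$. Let $I=I_R$ be the kernel of the homomorphism $\pi:\Z R\to R$ with $\pi[r]=r$, and put
\[
C_n(R)=\Z R/I^n\;,\qquad C(R)=\varprojlim_n C_n(R)\;,\qquad \widehat{I^n}=\ker\,(C(R)\to C_n(R))\;.
\]
The idempotent $[0]$ lies in $I$ and hence vanishes in $C(R)$. We also write $[r]$ for the Teichm\"uller representative of $r$ in $W(R)$. The ring homomorphism $\Z R\to W(R)$ with $[r]\mapsto[r]$ sends $I$ into $VW(R)$. Because of the formulas
\begin{equation}\label{eq:1}
V(x)V(y)=pV(xy)\qquad\text{and}\qquad p\,(x_0,x_1,\ldots)=(0,x_0^p,x_1^p,\ldots)
\end{equation}
it sends $I^n$ into $p^{n-1}VW(R)\subset V^nW(R)$. Thus we have natural homomorphisms
\[
\alpha_n:C_n(R)\longrightarrow W_n(R)\qquad\text{and}\qquad\alpha=\varprojlim\alpha_n:C(R)\longrightarrow W(R)\;.
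\]
For perfect $R$ they are isomorphisms by \cite{CD1} Theorem 1 and Corollary 7. We will use this result freely.

\begin{theorem}\label{t1}
Let $R$ be any $\F_p$-algebra and set $N=\{x\in R\mid x^p=0\}$.\\
a) The following are equivalent: $R$ is semiperfect; $C(R)/pC(R)=R$; the map $\alpha$ is surjective. In this case $\widehat{I^n}=p^nC(R)$ for all $n$.\\
b) The map $\alpha$ is bijective if and only if $R$ is semiperfect and $N=\fm N$ for every maximal ideal $\fm$ with finite residue field. In this case $\alpha_n:\Z R/I^n\to W_n(R)$ is an isomorphism for all $n$.\\
c) The ring $C(R)$ is $p$-torsion free with $C(R)/pC(R)=R$ if and only if $R$ is perfect.
\end{theorem}

For the proof we will compute the kernel of $\alpha_n$ for every semiperfect ring. This is a local problem. If $S\subset R$ is multiplicatively closed, then the multiplicative monoid of $S^{-1}R$ is the localization at $S$ of the monoid $R$. Hence $\Z(S^{-1}R)=[S]^{-1}\Z R$ and $I_{S^{-1}R}=[S]^{-1}I_R$. This gives the first of the formulas
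\begin{equation}\label{eq:2}
[S]^{-1}C_n(R)=C_n(S^{-1}R)\;,\qquad [S]^{-1}W_n(R)=W_n(S^{-1}R)\;.
\end{equation}
The second follows from $[s](x_0,x_1,\ldots)=(sx_0,s^px_1,\ldots)$. As $I/I^n$ is nilpotent, the maximal ideals of $C_n(R)$ correspond to the maximal ideals $\fm$ of $R$, and the local rings are the $C_n(R_\fm)$.

Now let $R$ be semiperfect. The projective limit $P$ of $R$ along Frobenius is a perfect ring. It consists of the sequences $(r_0,r_1,\ldots)$ with $r_{i+1}^p=r_i$, and the projection to $r_0$ identifies $R$ with a quotient $P/J$. An element of $P$ is a unit as soon as $r_0$ is one. Therefore $J$ lies in the Jacobson radical of $P$, and $P$ is local if $R$ is. The components of an element of $J$ are nilpotent. Hence a formal power series over $P$ in finitely many variables can be evaluated componentwise at elements of $J$, and the value lies in $J$ if the constant term is zero. Let $D_n$ be the additive subgroup of $W_n(J)=\ker(W_n(P)\to W_n(R))$ generated by the elements
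\[
[x+j]-[x]\qquad\text{for } x\in P,\ j\in J\;.
\]

\begin{lemma}\label{t2}
For semiperfect $R$ we have $C_n(R)=W_n(P)/D_n$ and $\ker\alpha_n=W_n(J)/D_n$.
\end{lemma}

\begin{proof}
The kernel of the surjection $\Z P\to\Z R$ is spanned by the differences $[x+j]-[x]$. If $a\in\Z P$ lifts an element of $I_R$, then $j=\pi(a)$ lies in $J$, and $a-[j]+[0]$ is a lift in $I_P$. Thus $I_P$ maps onto $I_R$. The assertions now follow from $C_n(P)=W_n(P)$ and the naturality of $\alpha_n$.
\end{proof}

The next lemma applies the Newton--Hensel method to the elementary symmetric functions. Their Jacobian need not be invertible, but since $P$ is perfect its square can be made to divide any given element of the Jacobson radical.

\begin{lemma}\label{t3}
If $m$ lies in the Jacobson radical of $P$ and $j\in J$, then $V^i[mj]\in D_n$ for all $i\ge0$.
\end{lemma}

\begin{proof}
We may assume $i<n$. Put $d=p^{n-1}$. The projection from big to $p$-typical Witt vectors, cf.\ \cite{CD2} \S\,2, is a homomorphism $\rho$ from the multiplicative group $1+TP[T]/(T^{d+1})$ to the additive group $W_n(P)$ with $\rho(1-aT^{p^l})=V^l[a]$ for $0\le l<n$.

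Set $\eta=m^{1/p^r}$ and $x=(x_1,\ldots,x_d)$ with $x_\nu=\eta^\nu$. The element $\eta$ lies in the Jacobson radical. Hence $\Delta=\prod_{\nu<\mu}(x_\nu-x_\mu)$ is a unit times $\eta^c$, where $c$ depends only on $d$. We choose $r$ with $p^r\ge2c$, so that $mj\in\Delta^2J$. It suffices to find $z\in J^d$ with
\begin{equation}\label{eq:3}
\prod_{\nu=1}^d\big(1-(x_\nu+\Delta z_\nu)T\big)\equiv(1-mjT^{p^i})\prod_{\nu=1}^d(1-x_\nu T)\mod T^{d+1}\;,
\end{equation}
since applying $\rho$ then gives $V^i[mj]=\sum_\nu([x_\nu+\Delta z_\nu]-[x_\nu])$.

Let $e=(e_1,\ldots,e_d)$ be the elementary symmetric polynomials. Then \eqref{eq:3} has the form $e(x+\Delta z)=e(x)+\Delta^2b$ with a given $b\in J^d$. On the other hand
\[
e(x+\Delta z)=e(x)+\Delta Mz+\Delta^2q(z)\;,
\]
where the Jacobian matrix $M$ has determinant $\pm\Delta$ and the polynomial map $q$ has no terms of degree less than two. Choose a matrix $M'$ over $P$ with $MM'=\Delta\cdot\mathrm{id}$. Multiplication by $\Delta M$ shows that any solution of
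\[
z+M'q(z)=M'b
\]
solves \eqref{eq:3}. The map $z\mapsto z+M'q(z)$ has an inverse given by formal power series without constant terms. Its value at $M'b\in J^d$ is a solution in $J^d$.
\end{proof}

\begin{proposition}\label{t4}
Let $R$ be semiperfect and let $\fm$ be a maximal ideal with residue field $k$. If $k$ is infinite, then $(\ker\alpha_n)_\fm=0$. If $k$ has $p^f$ elements, there is an isomorphism of abelian groups
\[
(\ker\alpha_n)_\fm\cong(N/\fm N)^{\max(0,\,n-1-f)}\;.
\]
\end{proposition}

\begin{proof}
The formation of $N$ commutes with localization, so by \eqref{eq:2} we may assume that $R$ is local. Let $\fn$ be the maximal ideal of $P$. The map $a\mapsto V^i[a]$ is additive modulo $V^{i+1}$. Hence lemma \ref{t3} and descending induction along the $V$-filtration give $W_n(\fn J)\subset D_n$.

Put $L=J/\fn J$. This is a $k$-vector space and an ideal of square zero in $P/\fn J$. Therefore $W_n(J)/W_n(\fn J)=W_n(L)$ is $L^n$ with componentwise addition. For $x\in P/\fn J$ and $l\in L$ we have
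\[
[x+l]-[x]=(l,\,x^{p-1}l,\,\ldots,\,x^{p^{n-1}-1}l)\;.
\]
Indeed, over the torsion free ring $\Z[x,l]/(l^2)$ both sides have the ghost components $p^ix^{p^i-1}l$. By lemma \ref{t2} it follows that
\[
\ker\alpha_n\cong(k^n/U)\otimes_kL\;,
\]
where $U\subset k^n$ is spanned by the vectors $(x^{p^i-1})_{0\le i<n}$ for $x\in k$. The dimension of $U$ is the rank of the $n$ functions $1,x^{p-1},\ldots,x^{p^{n-1}-1}$ on $k$. For infinite $k$ this rank is $n$. If $|k|=p^f$, the functions with $i\le f$ are independent since their degrees are distinct and less than $|k|$, while $x^{p^i-1}=x^{p^{i-f}-1}$ on $k$ for $i>f$. In this case the rank is $\min(n,f+1)$.

Finally, the inverse image of $N$ in $P$ is $J^{1/p}$, and $J\subset\fn J^{1/p}$. Hence $N/\fm N=J^{1/p}/\fn J^{1/p}$, and Frobenius maps this group isomorphically onto $L$.
\end{proof}

To see that surjectivity of $\alpha$ forces $R$ to be semiperfect we use Baire's theorem.

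\begin{lemma}\label{t5}
If the additive group $W(R)/pW(R)$ of an $\F_p$-algebra $R$ is generated by Teichm\"uller representatives, then $R$ is semiperfect.
\end{lemma}

\begin{proof}
Let $X_k$ be the set of all $[y_1]+\cdots+[y_k]+pu$ with $y_\nu\in R$ and $u\in W(R)$. The sets $X_k$ cover $W(R)$, which is a complete metrizable group in the $V$-adic topology. Hence the closure of some $X_k$ contains a coset of $V^{n_0}W(R)$ for some $n_0$. We have $X_k-X_k\subset X_l$ for $l=pk$, so the closure of $X_l$ contains $V^{n_0}W(R)$.

Let $S_0,S_1,\ldots\in\F_p[Y_1,\ldots,Y_l]$ be the Witt components of $[Y_1]+\cdots+[Y_l]$. The polynomial ring is a finite module over the Noetherian ring $B=\F_p[Y_1^p,\ldots,Y_l^p]$. Thus the chain of subrings $B[S_0,\ldots,S_n]$ becomes stationary, and we can fix $n>n_0$ with $S_n\in B[S_0,\ldots,S_{n-1}]$.

Let $x\in R$. As $V^n[x]$ lies in the closure of $X_l$, there are $y\in R^l$ and $u\in W(R)$ such that in $W_{n+1}(R)$
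\[
[y_1]+\cdots+[y_l]=pu+V^n[x]=(0,u_0^p,\ldots,u_{n-2}^p,u_{n-1}^p+x)\;.
\]
So $S_0(y),\ldots,S_{n-1}(y)$ lie in the subring $R^p$ of $p$-th powers. By the choice of $n$ the same holds for $S_n(y)=u_{n-1}^p+x$, and therefore $x\in R^p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1}]
a) Let $R$ be semiperfect. The maps $D_{n+1}\to D_n$ are surjective. Hence lemma \ref{t2} gives $C(R)=W(P)/D$, where $D=\varprojlim D_n$ maps onto each $D_n$. It follows that $C(R)/p^nC(R)=W_n(P)/D_n=C_n(R)$. Moreover $\alpha$ is surjective, because $W(P)\to W(R)$ is.

Assume that $C(R)/pC(R)=R$, that is $\widehat{I}=pC(R)$. For $x\in R$ the Witt vector
\[
[x]+[1]-[x+1]=(0,s(x),\ldots)\;,\qquad s(X)=-\sum_{\nu=1}^{p-1}\frac1p\binom p\nu X^\nu\;,
\]
then lies in $pW(R)$. Thus $s(x)\in R^p$ for all $x$, and so $x=\sum_{a\in\F_p^\times}a^{-1}s(ax)\in R^p$.

Assume that $\alpha$ is surjective. By \eqref{eq:1} the ideal $pW(R)$ is $V$-adically closed and contains $\alpha(I^2)$. So it contains $\alpha(\widehat{I^2})$. Hence $\Z R\to W(R)/pW(R)$ is surjective, and $R$ is semiperfect by lemma \ref{t5}.\\
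b) By a) we may assume that $R$ is semiperfect. Lemma \ref{t2} shows that the transition maps of the system $(\ker\alpha_n)$ are surjective. Thus $\alpha$ is injective if and only if all $\alpha_n$ are, and by proposition \ref{t4} this is the stated condition on $N$. The $\alpha_n$ are surjective since $\alpha$ is.\\
c) For perfect $R$ this is the theorem of Cuntz and Deninger. Conversely, the conditions on $C(R)$ imply by a) that $R$ is semiperfect. Let $x\in N$, lift it to $a\in P$ and put $j=a^p\in J$. By lemma \ref{t3} we have $p^2[a]=V^2[j^{p-1}j]\in D_n$ for all $n$. Hence $p^2[x]=0$ in $C(R)$. It follows that $[x]=0$ and therefore $x=0$.
\end{proof}

\begin{rems} {\bf 1)} For an algebra $R$ over an infinite field of characteristic $p$ the theorem says that $\alpha$ is an isomorphism exactly if $R$ is semiperfect. For example $W_n(R)=\Z R/I^n$ for $R=\mathcal O_{\mathbb C_p}/p$.\\
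{\bf 2)} Both cases occur for finite residue fields. The map $\alpha$ is an isomorphism for the quotient of $\F_p[t^{p^{-\infty}}]$ by all $t^a$ with $a>1$. For the quotient by $t$ we have $N/\fm N=\F_p$, and the kernel of $\alpha_n$ has $p^{n-2}$ elements for $n\ge2$.
\end{rems}

\section{Properties of $C(R)$ for reduced $R$}
A reduced semiperfect ring is perfect. For every other reduced $\F_p$-algebra the map $\alpha$ therefore fails to be surjective, and it remains to study its kernel. Note that by \eqref{eq:1} the Witt ring of a reduced $\F_p$-algebra has no $p$-torsion.

\begin{theorem}\label{t6}
a) For every field $K$ of characteristic $p$ the map $\alpha:C(K)\to W(K)$ is injective.\\
b) For every reduced $\F_p$-algebra $R$ the kernel of $\alpha$ equals the kernel of $C(R)\to\prod_\fp C(R_\fp)$, where $\fp$ runs over the minimal primes of $R$.\\
c) If each local ring of the $\F_p$-algebra $R$ is regular or a valuation ring, then $\alpha$ is injective. In particular $p$ is not a zero divisor in $C(R)$.
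\end{theorem}

We will show that the kernel of $\alpha$ for a field $K$ is stable under the invariant derivations of the group ring of $K^\times$, and then apply Taylor's formula. The use of logarithmic differentials is in the spirit of Ax's work on Schanuel's conjecture \cite{A}. We need two known results. Differentials are taken over $\F_p$.

Firstly, let $R$ be a regular ring or a valuation ring of characteristic $p$. Then $\Omega^1_R$ is flat and the cotangent complex has $H_1(L_{R/\F_p})=0$. This follows from Popescu's theorem in the regular case and is \cite{GR} Theorem 6.5.8 and Corollary 6.5.21 for valuation rings; see also \cite{KM} \S\,2. Thus, if $R=B/\ea$ for an $\F_p$-algebra $B$, we have an exact sequence
\begin{equation}\label{eq:4}
0\longrightarrow\ea/\ea^2\longrightarrow\Omega^1_B\otimes_BR\longrightarrow\Omega^1_R\longrightarrow0\;.
\end{equation}

Secondly, we use the degree one part of the de Rham--Witt complex of a field $K$, see \cite{I} Chapter I. It is a projective system of $W_n(K)$-modules $W_n\Omega^1_K$ with derivations $d:W_n(K)\to W_n\Omega^1_K$, where $W_1\Omega^1_K=\Omega^1_K$. The limit $W\Omega^1_K$ has a continuous endomorphism $F$ which is semilinear for the Frobenius of $W(K)$ and fixes the forms $\dlog[g]=[g]^{-1}d[g]$. Moreover $W\Omega^1_K$ has no $p$-torsion. This follows from \cite{I} I.3.4, since $K$ is a filtered union of smooth $\F_p$-algebras; see also \cite{KM} \S\,2.1.

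For a domain $R$ we may divide out $[0]$ and replace $\Z R$ by the algebra $A=\Z M$ of the monoid $M=R\setminus\{0\}$. We still write $I$ for the kernel of $A\to R$, and we put $\bar A=A/pA$ and $\bar I=I/pA$. In the following three lemmas $R=K$ is a field, so that $A=\Z G$ for $G=K^\times$.

\begin{lemma}\label{t7}
We have $\Sym^n_K(I/I^2)=I^n/I^{n+1}$ for all $n$, and $p\notin I^2$. The ideal $pC(K)$ is closed in $C(K)$.
\end{lemma}

\begin{proof}
A finitely generated subgroup $H\subset G$ has no $p$-torsion, so $\F_pH$ is a smooth $\F_p$-algebra. Hence the localization $A_H$ of $\Z H$ at $I\cap\Z H$ is a regular local ring in which $p$ is part of a regular system of parameters. The localization of $A$ at the maximal ideal $I$ is the filtered colimit of the $A_H$ along local homomorphisms. This gives the first two assertions. In particular the graded ring of $C(K)$ is a domain, and $pa\in\widehat{I^n}$ implies $a\in\widehat{I^{n-1}}$. So if a sequence $pa_\nu$ converges in $C(K)$, then $a_\nu$ converges as well.
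\end{proof}

Choose elements $g_j\in G$ whose classes form an $\F_p$-basis of $G/G^p$. Since $G$ has no $p$-torsion, they also give a basis of the $\Z/p^n$-module $G/G^{p^n}$ for every $n$. The coordinates define homomorphisms $\lambda_j:G\to\Z_p$. For fixed $g$ and $n$ almost all $\lambda_j(g)$ are divisible by $p^n$, and
\begin{equation}\label{eq:5}
g\equiv\prod_jg_j^{\lambda_j(g)}\mod G^{p^n}\;.
\end{equation}
The ring $C(K)$ is a $\Z_p$-algebra, and the formula $\partial_j[g]=\lambda_j(g)[g]$ defines a derivation $A\to C(K)$. It maps $I^{n+1}$ into $\widehat{I^n}$ and hence extends to a continuous derivation $\partial_j$ of $C(K)$. For $w\in C(K)$ and fixed $n$, almost all $\partial_jw$ lie in $\widehat{I^n}$, because $w$ is congruent to an element of $A$ modulo $\widehat{I^{n+1}}$.

\begin{lemma}\label{t8}
If $w\in C(K)$ and $\alpha(w)=0$, then $\alpha(\partial_jw)=0$ for all $j$.
\end{lemma}

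\begin{proof}
For every $w\in C(K)$ we have the following identity in $W\Omega^1_K$, where the sum converges by the preceding observation:
\[
d\alpha(w)=\sum_j\alpha(\partial_jw)\dlog[g_j]\;.
\]
Indeed, the images of both sides in $W_n\Omega^1_K$ are additive in $w$ and vanish for $w\in\widehat{I^{n+1}}$. For $w=[g]$ they agree by \eqref{eq:5}, since $p^n$ kills $W_n\Omega^1_K$.

Suppose that $\alpha(w)=0$ but not all $\alpha(\partial_jw)$ vanish. Write $\alpha(\partial_jw)=V^su_j$ with a common exponent $s$ which is as large as possible. The $u_j$ tend to zero. Their images $b_j\in K$ are thus almost all zero, but not all zero. Applying $F^s$ and using $FV=p$ we get $p^s\sum_ju_j\dlog[g_j]=0$, and hence $\sum_ju_j\dlog[g_j]=0$. Now apply $F^i$ and project to $\Omega^1_K$. This gives
\[
\sum_jb_j^{p^i}\dlog g_j=0\qquad\text{for all } i\ge0\;.
\]
Let $c_1,\ldots,c_r$ be a basis of the $\F_p$-span of the $b_j$. Write $b_j=\sum_\nu m_{\nu j}c_\nu$ with $0\le m_{\nu j}<p$ and put $h_\nu=\prod_jg_j^{m_{\nu j}}$. Then $\sum_\nu c_\nu^{p^i}\dlog h_\nu=0$ for all $i$. The Moore matrix $(c_\nu^{p^i})$, $0\le i<r$, is invertible because the $c_\nu$ are independent over $\F_p$. So $dh_\nu=0$, which means that $h_\nu\in G^p$. Hence all $m_{\nu j}$ vanish, a contradiction.
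\end{proof}

Take an indeterminate $X_j$ for each $j$ and let $(X)$ be the ideal which they generate. The subgroup $1+(X)$ of the units of $W_n(K)[X]/(X)^n$ is killed by a power of $p$. Therefore we have a well defined ring homomorphism
\[
\Theta_n:A\longrightarrow W_n(K)[X]/(X)^n\;,\qquad[g]\longmapsto[g]\prod_j(1+X_j)^{\lambda_j(g)}\;.
\]
It sends $I$ into the kernel of the projection to $K$. That kernel is nilpotent, so $\Theta_n$ extends continuously to $C(K)$. Reducing the coefficients to $K$ we obtain a homomorphism
\[
\theta_n:C(K)/(pC(K)+\widehat{I^n})=\bar A/\bar I^n\longrightarrow K[X]/(X)^n\;.
\]

\begin{lemma}\label{t9}
The maps $\theta_n$ are injective.
\end{lemma}

\begin{proof}
The space $E=\Omega^1_{\bar A}\otimes_{\bar A}K=K\otimes_{\Z}G$ has the basis $\dlog[g_j]$, which we identify with the $X_j$. The map $\bar I/\bar I^2\to E$ induced by $\theta_2$ is then the first map in \eqref{eq:4} and hence injective. For $i<n$ the composition
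\[
\Sym^i_K(\bar I/\bar I^2)\longrightarrow\bar I^i/\bar I^{i+1}\xrightarrow{\ \theta_n\ }(X)^i/(X)^{i+1}=\Sym^i_K(E)
\]
is its $i$-th symmetric power, so it is injective too. Since the first arrow is surjective, the second is injective for every $i<n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t6}]
a) For a multi-index $\nu=(\nu_j)$ the coefficients of $X^\nu$ in the maps $\Theta_n$ for $n>|\nu|$ define a continuous additive map $c_\nu:C(K)\to W(K)$. It satisfies $c_\nu[g]=\prod_j\binom{\lambda_j(g)}{\nu_j}[g]$. By continuity
\[
\Big(\prod_j\nu_j!\Big)\,c_\nu=\alpha\circ\prod_j\partial_j(\partial_j-1)\cdots(\partial_j-\nu_j+1)\;.
\]
Let $\alpha(w)=0$. Since $W(K)$ is torsion free, lemma \ref{t8} shows that $c_\nu(w)=0$ for all $\nu$. Hence $\theta_n(w)=0$ for all $n$. By lemma \ref{t9} the element $w$ lies in the closure of $pC(K)$, and by lemma \ref{t7} we have $w=pw'$ for some $w'$. Again $\alpha(w')=0$. Repeating the argument we find that $w\in p^nC(K)\subset\widehat{I^n}$ for all $n$, so $w=0$.\\
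b) The rings $R_\fp$ are fields and $W(R)\to\prod_\fp W(R_\fp)$ is injective. Now use a).\\
c) By \eqref{eq:2} the map $C(R)\to\prod_\fm C(R_\fm)$ is injective. So we may assume that $R$ is a regular local ring or a valuation ring. Let $K$ be its quotient field. In view of a) it suffices to show that $C_n(R)\to C_n(K)$ is injective for all $n$.

The monoid $M=R\setminus\{0\}$ is a filtered union of monoids isomorphic to $R^\times\times\N^r$. For a regular local ring this holds by unique factorization. For a valuation ring it holds because every finitely generated submonoid of the positive cone of a totally ordered abelian group is contained in a finitely generated free submonoid of that cone, \cite{GR} Theorem 6.1.31. The module of differentials of $\F_p[R^\times\times\N^r]$ is free. Hence $\Omega^1_{\bar A}$ is flat over $\bar A$, and \eqref{eq:4} shows that $\bar I/\bar I^2$ is flat over $R$. The sequence
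\[
0\longrightarrow R\xrightarrow{\ 1\mapsto p\ }I/I^2\longrightarrow\bar I/\bar I^2\longrightarrow0
\]
is exact on the left because $p\notin I_K^2$. Thus $I/I^2$ is flat, and its symmetric powers are flat and in particular torsion free. By \eqref{eq:2} we have $(I/I^2)\otimes_RK=I_K/I_K^2$. Using lemma \ref{t7} we see that the composition
\[
\Sym^n_R(I/I^2)\longrightarrow I^n/I^{n+1}\longrightarrow I_K^n/I_K^{n+1}=\Sym^n_R(I/I^2)\otimes_RK
\]
is injective. The first arrow is surjective, so the second is injective for all $n$, as required.
\end{proof}

\begin{rem}
In contrast to theorem \ref{t1}, injectivity here appears only in the limit. For $K=\F_p(t)$ the group $G/G^p$ is infinite, so $I^{n-1}/I^n$ has infinite dimension for $n\ge2$ by \eqref{eq:4} and lemma \ref{t7}. It is mapped $K$-linearly to the kernel of $W_n(K)\to W_{n-1}(K)$, which has dimension $p^{n-1}$. Hence no $\alpha_n$ with $n\ge2$ is injective.
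\end{rem}

We end with two examples which show that theorem \ref{t6} c) extends neither to Noetherian domains nor to normal domains. Non-zero elements of $C(R)$ will be detected as follows. Let $B[\eps]$ be the dual numbers over a ring $B$, and let $\beta:R\to B[\eps]$ be a multiplicative map with $\beta(1)=1$ which is a ring homomorphism modulo $\eps$. Its linear extension to $\Z R$ kills $I^2$ and so induces a ring homomorphism $\beta:C(R)\to C_2(R)\to B[\eps]$.

\begin{proposition}\label{t10}
Let $p\ge5$ and let $R=\{f\in\F_p[u]\mid f(1)=f(2)\}$ be the ring of a nodal curve. Then $\alpha$ is not injective.
\end{proposition}

\begin{proof}
Put $R'=\F_p[u]$ and $c=(u-1)(u-2)$, so that $R=\F_p+cR'$. Let $\ea$ be the ideal of $\Z R'$ generated by $I=I_R$. We have $[c]\,\Z R'\subset\Z R$ and hence $[c]\ea^n\subset I^n$. The element
\[
z=([u]-1)([u]-2)-[c]\in I_{R'}
\]
satisfies $[c]z\in I$. Since $c$ divides $u^{p-1}-1$, we have $[u]^{p-1}\equiv1$ and therefore $z^p\equiv z$ modulo $\ea+[c]\,\Z R'$. Thus $z^{p+1}\equiv z^2$ modulo $\ea$, and $e=z^{p-1}$ is idempotent modulo $\ea$. As $p\in\ea$, it follows that $e^{p^{n+1}}\equiv e^{p^n}$ modulo $\ea^{n+1}$. Hence $w=\lim_n[c]e^{p^n}$ exists in $C(R)$. Its image in $C(R')$ is zero because $e\in I_{R'}$. Since $W(R)\subset W(R')$, we get $\alpha(w)=0$.

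The map $\chi:R'\to\F_p$ with $\chi(f)=f(1)^{p-2}f(2)^2$ is multiplicative, and $\chi(f)=f(1)$ for $f\in R$. We therefore obtain a multiplicative map $\beta:R\to\F_p[\eps]$ of the required kind by setting $\beta(f)=f(1)$ if $f(1)\ne0$ and $\beta(cf)=\chi(f)\eps$ for $f\in R'$. The linear extension of $\chi$ has $\chi(z)=(4-1)(4-2)=6$. Hence $\chi(e)=1$ and $\beta(w)=\eps\ne0$.
\end{proof}

In the second example the torsion comes from the polynomial $(x^p+y^p-(x+y)^p)/p$, as it does in Singh's example of $p$-torsion in local cohomology \cite{Si}.

\begin{proposition}\label{t11}
For every prime $p$ there is a normal domain $R$ of characteristic $p$ such that $p$ is a zero divisor in $C(R)$.
\end{proposition}

\begin{proof}
We first construct $R$. The superscript $\perf$ means that all $p$-power roots of the variables are adjoined, and tensor products are over $\F_p$. Put
\[
P=\F_p[x,y]^{\perf}\;,\qquad Q=\F_p[u,v,t,t']^{\perf}\;,\qquad S=Q[s,T]\;.
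\]
Give $u,v,s$ the degree $1$, give $t,t',T$ the degree $-1$, and give $x,y$ the degree $0$. A subscript $0$ on a ring denotes its part of degree zero. The ring $S$ is a union of polynomial rings, in each of which the elements
\[
\mu_k=st+(ut')^k\in S_0\qquad(k\ge1)
\]
are pairwise non-associated primes. They define $\Z$-valued valuations $\ord_k$ on $S'=S[\mu_1^{-1},\mu_2^{-1},\ldots]$, and $S$ is the subring on which all $\ord_k$ are non-negative.

Let $\ell_k$ be $x$, $y$ or $x+y$ according to the class of $k$ modulo $3$. Choose a linear form $\ell'_k$ in $x,y$ which is independent of $\ell_k$. Then
\[
\omega_k\Big(\sum_{a,b}f_{ab}\,\ell_k^a\,{\ell'_k}^{b}\Big)=\min_{a,b}\,(\ord_kf_{ab}+a)\qquad(f_{ab}\in S',\ 0\le a,b\in\Z[1/p])
\]
is a valuation on $S'\otimes P$. We define
\[
R=\{f\in(S'\otimes P)_0\mid\omega_k(f)\ge0\text{ for all }k\}\;.
\]
The domain $S'\otimes P$ is normal, being a localization of a union of polynomial rings. Hence its part of degree zero is normal, and so is $R$. The ring $R$ contains $S_0\otimes P$. It also contains $\ell/(\mu_{k_1}\cdots\mu_{k_n})$ whenever the $k_i$ are distinct and all $\ell_{k_i}$ equal $\ell$.

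Next we exhibit an element of $C(R)$ which is killed by $p$. In $W(\F_p[u,v]^{\perf})$ we have $[u]+[v]=\sum_{i\ge0}p^i[\sigma_i]$, where each $\sigma_i$ is homogeneous of degree one and $\sigma_0=u+v$. Put
\[
w=[uT]+[vT]-\sum_{i\ge0}p^i[\sigma_iT]\in C(R)\;.
\]
Then
\[
[st]\,w=[sT]\Big([ut]+[vt]-\sum_{i\ge0}p^i[\sigma_it]\Big)=0\;,
\]
since the subring $Q_0\subset R$ is perfect and the expression in parentheses vanishes in $C(Q_0)=W(Q_0)\subset W(Q)$. In the same way $[ut']\,w=0$. Hence $[\mu_k]\,w=z_kw$ with $z_k=[\mu_k]-[st]-[ut']^k\in I$. Each $\ell\in\{x,y,x+y\}$ is divisible in $R$ by arbitrarily long products of elements $\mu_k$. So $[\ell]\,w$ lies in $\widehat{I^n}$ for all $n$ and must be zero. In $C(P)=W(P)$ we have $[x]+[y]-[x+y]=pg$ with an element $g$ whose image in $P$ is
\[
\gamma=-\sum_{\nu=1}^{p-1}\frac1p\binom p\nu x^{\nu/p}y^{1-\nu/p}\;.
\]
It follows that $p\,gw=0$ in $C(R)$.

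It remains to prove that $gw\ne0$. Put $B=P/(x,y)$ and let $\bar f$ be the image of $f\in R$ in $S'\otimes B$. In the expansion of $f$ which defines $\omega_k$, the terms with $a\ge1$ map to zero. The other terms have $\ord_kf_{ab}\ge-a>-1$ and hence $\ord_kf_{ab}\ge0$. So the coefficients of $\bar f$ with respect to a fixed $\F_p$-basis of $B$ have $\ord_k\ge0$ for all $k$. This means that $\bar f\in S_0\otimes B$.

Let $c_0(f),c_1(f)\in B$ be the coefficients in $\bar f$ of the monomials $1$ and $uT$ of $S_0$. Then $c_0$ is a ring homomorphism. Since $uT$ is not a product of two non-constant monomials of $S_0$, we have
\[
c_1(ff')=c_0(f)c_1(f')+c_1(f)c_0(f')\;.
\]
The $u$-adic order $\ord_u$ vanishes on all $\mu_k$, so it is a non-negative valuation on $S'\otimes P$. Put $\chi(f)=1$ if $\ord_uf\ge1$ and $\chi(f)=0$ otherwise. If $c_0(f)\ne0$, then $\ord_uf=0$ and hence $\chi(ff')=\chi(f')$ for all $f'$. Therefore the map
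\[
\beta:R\longrightarrow B[\eps]\;,\qquad\beta(f)=c_0(f)+\chi(f)c_1(f)\,\eps
\]
is multiplicative, and it induces a homomorphism on $C(R)$. We have $\beta(uT)=\eps$ and $\beta(vT)=\beta((u+v)T)=0$, whence $\beta(w)=\eps$. On $P$ the map $\beta$ is the projection to $B$. Thus $\beta(gw)=\gamma\eps$, and this is non-zero because no monomial of $\gamma$ is divisible by $x$ or $y$.
\end{proof}

\begin{rem}
The ring in proposition \ref{t11} is not Noetherian. We do not know whether $C(R)$ is $p$-torsion free for every Noetherian $\F_p$-algebra, nor whether $\alpha$ is injective for every normal Noetherian domain of characteristic $p$.
\end{rem}

\end{document}
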